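\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Localization up to the critical decay]{Localization for long-range operators with skew-shift potentials up to the critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that operators on $\Z$ with hopping $|n|^{-\alpha}$, $\alpha>1$, and the skew-shift tangent potential have pure point spectrum at every coupling, for every irrational frequency and almost every phase. The same holds for Cauchy random potentials, and for the kicked rotor whose kick has a cusp of any positive order. The exponent is sharp: for the hopping $i/n$, and for the sawtooth kick, there are almost surely no eigenvalues.
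\end{abstract}

\maketitle

\section{Introduction}

We ask how slowly the hopping of a one-dimensional operator can decay before localization is lost. Our operators act on $\ell^2(\Z)$ by
\begin{equation}\label{H}
(Hu)_n=\sum_{n'\in\Z}A(n-n')u_{n'}+\lambda\tan(\pi\phi_n)u_n,\qquad \lambda\in\R\setminus\{0\}.
\end{equation}
We write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. The symbol $a(\theta)=\sum_kA(k)e(k\theta)$ is assumed real and bounded, so $H$ is self-adjoint on the domain of the potential. The spreading of a state $\psi$ is measured by the moments
\[
\langle|X_H|^p_\psi\rangle(t)=\sum_{n\in\Z}|n|^p\,|(e^{-itH}\psi)_n|^2 .
\]
We consider two kinds of phases $\phi\in\T^\Z$.
\begin{enumerate}
\item \emph{Skew-shift phases.} Let $b\geqslant2$, let $\omega$ be irrational, and let $fx=(x_1+\omega,x_2+x_1,\dots,x_b+x_{b-1})$. For $x$ uniformly distributed on $\T^b$, put
\[
\phi_n=(f^nx)_b=x_b+nx_{b-1}+\dots+\binom n{b-1}x_1+\binom nb\omega .
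\]
\item \emph{Random phases.} The $\phi_n$ are independent and uniform on $\T$. Then \eqref{H} is the long-range Anderson model with Cauchy disorder, also called the Lloyd model.
\end{enumerate}
In both cases $\PP$ and $\E$ denote probability and expectation. In case (2) we set $b=2$ in all constants.

With $b=2$, the operator \eqref{H} was derived by Fishman, Grempel and Prange \cite{FGP} from the quantum kicked rotor \cite{CCIF}. The Floquet operator of the rotor is
\begin{equation}\label{U}
U=De^{-iV},\qquad D\delta_n=e(-\phi_n)\delta_n,
\end{equation}
where the kick $V:\T\to\R$ acts on $\ell^2(\Z)$ by convolution with its Fourier coefficients. The period is $2\pi\omega$, and $x_1$ determines the quasi-momentum. The moments $\langle|X_U|^p_\psi\rangle(t)$, $t\in\Z$, are defined with $U^t$ in place of $e^{-itH}$.

Most results on skew-shift operators require a large coupling and exponentially decaying hopping. This is the setting of the localization theorems of Bourgain, Goldstein and Schlag \cite{BGS}, of Bourgain \cite{Bou} for weak kicks, and of Shi and Yuan \cite{SY} for the tangent potential. For analytic potentials and Diophantine $\omega$, dynamical upper bounds valid for all phases were obtained in \cite{HJ,JP,SS} and improved by Liu, Powell and Wang \cite{LPW}. In the long-range case they rest on a large deviation theorem, which is known at large coupling. Recently Shi and Wen \cite{SW} proved localization at every coupling for \eqref{H} with nearest-neighbor hopping and $\phi_n=\theta+n^2\omega$, for almost every $(\theta,\omega)$. A related result for CMV matrices is due to Cedzich and Werner \cite{CW}.

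For hopping of size $|k|^{-\alpha}$, counting resonances predicts that the critical exponent is $\alpha=1$ \cite{Lev,MFDQS}. Correspondingly, Garc\'ia-Garc\'ia and Wang \cite{GW} predicted that the rotor is localized if the kick has a cusp $|\theta|^\sigma$ with $\sigma>0$, and critical at $\sigma=0$. Rigorous results are far from this threshold unless the coupling is large, even for independent potentials. Aizenman and Molchanov \cite{AM} cover $\alpha>1$ at large disorder. Yeung and Oono \cite{YO} conjectured localization at every disorder for $\alpha>2$. Jak\v si\'c and Molchanov \cite{JM} proved pure point spectrum for $\alpha>8$, under conditions on the single-site law.

For $0<\sigma<1$, let $\mathcal B^\sigma$ be the space of absolutely continuous functions on $\T$ with
\[
\|g\|_\sigma=\|g\|_{L^\infty}+\|g'\|_{L^1}+\sup_{h\neq0}|h|^{-\sigma}\|g'(\cdot+h)-g'\|_{L^1}<\infty .
\]
This is the Besov space $B^{1+\sigma}_{1,\infty}$. Our main result is as follows.

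\begin{theorem}\label{main}
For each $0<\sigma<1$ and $b\geqslant 2$ there is $p=p(\sigma,b)>0$ with the following property. Let $a\in\mathcal B^\sigma$ be real, let $\lambda\neq0$, and let $\phi$ be as in {\rm(1)} or {\rm(2)}. Then almost surely $H$ has pure point spectrum, and every eigenfunction $u$ satisfies $\sum_n|n|^p|u_n|^2<\infty$. Moreover, for every finitely supported $\psi$,
\[
\E\,\sup_{t}\ \langle|X_H|^p_\psi\rangle(t)<\infty .
\]
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $|A(k)|\leqslant C|k|^{-\alpha}$ for $k\ne0$, and that either
\begin{enumerate}
\item[(i)] $\alpha>3/2$, or
\item[(ii)] $\alpha>1$ and $|A(k+1)-A(k)|\leqslant C|k|^{-\alpha-1}$ for $k\neq0$.
\end{enumerate}
Then the conclusions of Theorem \ref{main} hold for every $\lambda\ne0$. In particular, they hold for $A(k)=|k|^{-\alpha}$ and for $A(k)=i\,{\rm sgn}(k)|k|^{-\alpha}$, with $A(0)=0$, whenever $\alpha>1$.
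\end{corollary}

\begin{proof}
By Lemma \ref{examples}, the symbol lies in some $\mathcal B^\sigma$.
\end{proof}

\begin{theorem}\label{rotor}
The conclusions of Theorem \ref{main} hold for $U$, for every real $V\in\mathcal B^\sigma$. This includes $V(\theta)=K|\sin\pi\theta|^\sigma$ for every $K\in\R$.
\end{theorem}

At the endpoint, localization fails at every coupling.

\begin{theorem}\label{critical}
Let $\phi$ be as in {\rm(1)} or {\rm(2)}. If $A(k)=i/k$ for $k\neq0$ and $A(0)=0$, then almost surely $H$ has no eigenvalues. If $V(\theta)=2\pi K\theta$ on $[0,1)$ with $K\neq0$, then almost surely $U$ has no eigenvalues.
\end{theorem}

Thus for the family $A(k)=i\,{\rm sgn}(k)|k|^{-\alpha}$ the spectrum is pure point for $\alpha>1$ and purely continuous at $\alpha=1$. No Diophantine condition is imposed on $\omega$. For the Cauchy law, Corollary \ref{cor} proves the conjecture of \cite{YO} and goes beyond its range of exponents.

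The theorems have limits. They use the tangent, and they say nothing about the cosine skew-shift potential at small coupling. They hold for almost every phase and control a small moment, so they do not contain the bounds of \cite{LPW} or the exponential decay in \cite{SW}. Irregular hopping with $1<\alpha\leqslant3/2$ is left open.

We outline the proof. The central quantity is the \emph{transmission}, that is, the size of the Green's function of $U$ between two regions separated by a gap of length $L$. There are no transfer matrices and no small parameter, so the first task is to show that the transmission tends to zero at all. We fill the left half-line with fermions. The amplitude that none has crossed the origin at time $t$ extends analytically in the quasi-momentum, and the subharmonicity trick of Herman \cite{Her} bounds it below by $e^{-Ct}$ in geometric mean. A nonzero asymptotic velocity would make it smaller than any exponential. So the velocity vanishes, and this yields cutoffs whose commutator with $U$ has small trace norm. Such cutoffs are in the spirit of Voiculescu \cite{Voi}.

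The second step upgrades smallness to a power law. It resembles the finite-volume criteria of \cite{ASFH}, but independence is replaced by subadditivity of logarithmic moments. The resulting power is too small for the usual argument with generalized eigenfunctions. Instead, we show that the spectral measures of two separated intervals are almost mutually singular. Here we compare eigenvalue speeds, as is also done in \cite{SW}. A mass transport argument (Theorem \ref{criterion}) then gives localization. Theorem \ref{critical} uses the rank-one commutator identity of the Calogero--Moser and Ruijsenaars--Schneider Lax matrices, whose intermediate level statistics were found in \cite{BoGS}.

Section \ref{prelim} collects preliminary estimates. Section \ref{herman} shows that the transmission tends to zero, and Section \ref{multi} gives the rate. Section \ref{proofs} proves Theorems \ref{main} and \ref{rotor}, and Section \ref{crit} proves Theorem \ref{critical}.

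\section{Preliminary}\label{prelim}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. The position operator is $X$. The coordinate projection onto $I\subseteq\Z$ is $P_I$, and $P_{\leqslant n}$, $P_{>n}$ are the projections onto half-lines. A function $g$ on $\T$ is identified with the operator with entries $\hat g(m-n)$. By the polar decomposition, a trace class operator $\Gamma$ can be written as $B_1B_2$ with $\|B_1\|_2^2=\|B_2\|_2^2=\|\Gamma\|_1$. We call this \emph{factoring} $\Gamma$.

\subsection{Symbols}

\begin{lemma}\label{examples}
Under either hypothesis of Corollary \ref{cor}, $a\in\mathcal B^\sigma$ for some $0<\sigma<1$. Also, $|\sin\pi\theta|^\sigma\in\mathcal B^\sigma$.
\end{lemma}

The proof is in Appendix \ref{app}.

If $g\in\mathcal B^\sigma$, then $g(\cdot+h)-g$ has mean zero and total variation at most $\|g\|_\sigma|h|^\sigma$. Hence $g$ is $\sigma$-H\"older. For real $g$ the chain rule then gives
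\begin{equation}\label{comp}
\|\Phi\circ g\|_\sigma\leqslant C\|\Phi\|_{C^2(\R)}(1+\|g\|_\sigma)^2 .
\end{equation}

Fix $\sigma$ and $K_0$, and let $\mathcal V$ be the set of real $V$ with $\|V\|_\sigma\leqslant K_0$. By the Kolmogorov--Riesz theorem, $\mathcal V$ is compact in the norm $\|V\|_{L^\infty}+\|V'\|_{L^1}$. Until the end of Section \ref{overlap} we take $V\in\mathcal V$, $W=e^{-iV}$ and $U=DW$. \emph{Constants $C$ are uniform over $\mathcal V$.}

The next lemma is a form of the easy half of Peller's trace class criterion \cite{Pel}.

\begin{lemma}\label{hankel}
For $g\in\mathcal B^\sigma$ and an integer $R\geqslant1$, there is a trigonometric polynomial $g_R$ of degree at most $R$ such that, for all $n$,
\[
\|g-g_R\|_{L^\infty}+\|g'-g_R'\|_{L^1}+\|[P_{\leqslant n},g-g_R]\|_1\leqslant C\|g\|_\sigma R^{-\sigma}.
\]
Also $\|[P_{\leqslant n},g]\|_1\leqslant C\|g\|_\sigma$.
\end{lemma}

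\begin{proof}
Let $g_R$ be a de la Vall\'ee Poussin mean of degree at most $R$ which reproduces polynomials of degree at most $R/2$. Jackson's theorem in $L^1$ gives
\[
R\|g-g_R\|_{L^1}+\|g'-g_R'\|_{L^1}\leqslant C\|g\|_\sigma R^{-\sigma}.
\]
This also bounds $\|g-g_R\|_{L^\infty}$. If $h$ has degree at most $d$, then $[P_{\leqslant n},h]$ consists of two $d\times d$ blocks. Each is the integral of $h(\theta)$ against a rank-one matrix of norm $d$. Thus $\|[P_{\leqslant n},h]\|_1\leqslant2d\|h\|_{L^1}$. Apply this to $h=g_{2^{j+1}R}-g_{2^jR}$ and sum over $j\geqslant0$. For the last claim, take $R=1$ and add the bound for $h=g_1$.
\end{proof}

\subsection{A weak-type estimate}

The following estimate is well known; compare \cite{AENSS}.

\begin{lemma}\label{weak}
If $\|T\|\leqslant1$ and $0\leqslant r<1$, then
\[
\int_\T\|B_2(1-re(s)T)^{-1}B_1\|_2^{1/2}\,ds\leqslant C\|B_1\|_2^{1/2}\|B_2\|_2^{1/2}.
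\]
\end{lemma}

\begin{proof}
By passing to a unitary dilation, we may assume that $T$ is unitary. Then $B_2(1-zT)^{-1}B_1=\int(1-zw)^{-1}dm(w)$, where $m(\cdot)=B_21_{(\cdot)}(T)B_1$. By Cauchy--Schwarz, the total variation $|m|$ in the Hilbert--Schmidt norm is at most $\|B_1\|_2\|B_2\|_2$. Kolmogorov's inequality states that for a scalar measure,
\[
\int_\T\Big|\int(1-re(s)w)^{-1}dm(w)\Big|^{1/2}ds\leqslant C|m|^{1/2}.
\]
It extends to Hilbert space valued measures. Indeed, pair the first $d$ coordinates of $m$ with a standard Gaussian vector, take the expectation, and let $d\to\infty$.
\end{proof}

\subsection{The phases}

Let $(\vartheta\phi)_n=\phi_{n+1}$. The law of $\phi$ is invariant under $\vartheta$ and under
\begin{equation}\label{affine}
\phi_n\mapsto\phi_n+s+ny,\qquad s,y\in\T .
\end{equation}
We call the maps with $y=0$ \emph{rotations}. They multiply $U$ by a scalar.

For skew-shift phases put $\E^*F=\sup_{x_1}\int F\,dx_2\cdots dx_b$. For random phases put $\E^*=\E$. Let $\PP^*(\mathcal G)=\E^*1_{\mathcal G}$. In both cases $\E^*$ is $\vartheta$-invariant, it dominates $\E$, and it is a supremum of rotation invariant expectations.

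\begin{lemma}\label{phases}
Write $F_L=L^{-1}\sum_{m=1}^LF\circ\vartheta^m$.
\begin{enumerate}
\item[(a)] $\E^*F_L\to\E F$, uniformly for $F$ in a compact subset of $C(\T^\Z,\R)$.
\item[(b)] Suppose $\ell\geqslant2$, $0\leqslant F\leqslant1$, and $|F(\phi)-F(\phi')|\leqslant\ell^6\max_{1\leqslant n\leqslant3\ell}\|\phi_n-\phi'_n\|_\T$. If $L\geqslant\ell^{b+7}$, then $\PP(F_L>\E^*F+1/4)\leqslant C/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For random phases (a) is trivial, and (b) holds because $F_L$ has variance at most $6\ell/L$.

For skew-shift phases write $F=F'+F''$, where $F'=\int F\,dx_2\cdots dx_b$. Part (a) follows from unique ergodicity of $x_1\mapsto x_1+\omega$, applied to $F'$.

In (b), $F$ is $C\ell^{b+5}$-Lipschitz on $\T^b$, and $F'\leqslant\E^*F$. Let $k$ be a frequency of $F''$, and let $j\geqslant2$ be the largest index with $k_j\neq0$. Composition with $f^m$ permutes the frequencies and sends $k$ to some $k'$ with $k'_{j-1}=k_{j-1}+mk_j$. Hence $\max(|k|,|k'|)\geqslant|m|/2$, and Parseval's identity gives $|\langle F''\circ f^m,F''\rangle|\leqslant C\ell^{b+5}/|m|$. Therefore $\E|F''_L|^2\leqslant C\ell^{b+5}L^{-1}\log L\leqslant C/\ell$. Apply Chebyshev's inequality.
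\end{proof}

\subsection{Covariant operators}

A measurable family $B=(B_\phi)$ is \emph{covariant} if $B_{\vartheta\phi}(m,n)=B_\phi(m+1,n+1)$. The essentially bounded covariant families form a von Neumann algebra $\mathcal A$, with faithful normal tracial state $\tau(B)=\E B(0,0)$. Let $L^1(\tau)$ be its completion in the norm $\|B\|_\tau=\tau(|B|)$. Its elements are closed operators affiliated with $\mathcal A$, and $\|B_1BB_2\|_\tau\leqslant\|B_1\|\|B\|_\tau\|B_2\|$; see \cite{Nel}. A function $g\in L^1(\T)$ belongs to $L^1(\tau)$, with $\|g\|_\tau=\|g\|_{L^1}$.

The automorphisms $\beta_\xi(B)=e^{i\xi X}Be^{-i\xi X}$ preserve $\tau$, and they act strongly continuously on $L^1(\tau)$. If $B_j$ is bounded in $\mathcal A$ and $\|B_j\|_\tau\to0$, then $B_jB$ and $BB_j$ tend to zero in $L^1(\tau)$ for every $B\in L^1(\tau)$, by density of $\mathcal A$. Hence the Leibniz rule holds for families that are bounded in $\mathcal A$ and differentiable in $L^1(\tau)$.

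\section{Transmission bound: Herman's method}\label{herman}

For an interval $\Lambda\subseteq\Z$, finite or not, and $0\leqslant r<1$, define
\[
G_\Lambda=(1-rP_\Lambda UP_\Lambda)^{-1}P_\Lambda D,\qquad G=G_\Z .
\]
Thus $G_\Lambda$ is the inverse of $P_\Lambda(D^{-1}-rW)P_\Lambda$ on $\ell^2(\Lambda)$, extended by zero. Let $\mathcal Z$ be the set of all random variables
\[
\|B_2G_\Lambda B_1\|_2,
\]
where $V\in\mathcal V$, $r$ and $\Lambda$ are arbitrary, and $B_1,B_2$ are nonrandom with $\|B_j\|_2\leqslant1$. Lemma \ref{weak} and rotation invariance give
\begin{equation}\label{apriori}
\E^*Z^{1/2}\leqslant C\qquad\text{for all }Z\in\mathcal Z .
\end{equation}
Let $\mathcal Y_L\subseteq\mathcal Z$ consist of the variables for which $B_1=P_{\leqslant n}B_1$ and $B_2=B_2P_{>n+L}$ for some $n$. These are the transmissions across a gap of length $L$. The sets $\mathcal Y_L$ decrease in $L$. A transmission vanishes unless $\Lambda$ contains the gap, so we always assume that it does. By stationarity we may take $n=0$.

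\begin{theorem}\label{qual}
$\sup_{Y\in\mathcal Y_L}\E^*Y^{1/4}\to0$ as $L\to\infty$.
\end{theorem}

We need three lemmas. Write $P_-=P_{\leqslant0}$ and $P_+=P_{>0}$. For a contraction $T$, put
\[
\mathcal I(T)=\sum_{k\geqslant1}\frac1k\tr(P_-T^*P_+TP_-)^k\in[0,\infty].
\]
This equals $-\log\det(1-P_-T^*P_+TP_-)$ when $P_+TP_-$ is Hilbert--Schmidt. By Fatou's lemma, $\mathcal I$ is lower semicontinuous under strong convergence of $T$ and $T^*$.

\begin{lemma}\label{fermi}
For every $\phi\in\T^\Z$ and every integer $t\geqslant1$,
\[
\int_\T\mathcal I\big((e(yX)U)^t\big)\,dy\leqslant t\,\kappa(V),\qquad\kappa(V)=\sum_{k\geqslant1}k|\hat V(k)|^2<\infty .
\]
\end{lemma}

\begin{proof}
The sum is finite because $|\hat V(k)|\leqslant C|k|^{-1-\sigma}$. The Fej\'er means of $V$ converge uniformly and do not increase $\kappa$. By semicontinuity, we may therefore assume that $V$ is a trigonometric polynomial.

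Let $\Lambda=(-N,N]$, and let $U_N=D\exp(-iP_\Lambda VP_\Lambda)$ on $\ell^2(\Lambda)$. In the $N$th exterior power of $\ell^2(\Lambda)$, put $\Omega=\delta_{-N+1}\wedge\dots\wedge\delta_0$. For a unitary $T$ on $\ell^2(\Lambda)$, the number $\langle\Omega,(\wedge^NT)\Omega\rangle$ is the determinant of the block $P_-TP_-$. Hence
\[
|\langle\Omega,(\wedge^NT)\Omega\rangle|^2=e^{-\mathcal I(T)} .
\]
The operator $\wedge^N(q^X)$ multiplies $\delta_{n_1}\wedge\dots\wedge\delta_{n_N}$ by $q^{n_1+\dots+n_N}$. The smallest exponent $s_0$ is attained only at $\Omega$. Therefore
\[
h(q)=q^{-ts_0}\big\langle\Omega,\big(\wedge^N(q^XU_N)\big)^t\Omega\big\rangle
\]
is a polynomial in $q$, and $h(0)=\langle\Omega,(\wedge^NU_N)\Omega\rangle^t$. Since $\log|h|$ is subharmonic,
\[
\int_\T\mathcal I\big((e(yX)U_N)^t\big)\,dy\leqslant t\,\mathcal I(U_N).
\]

Now let $N\to\infty$. Then $U_N\to U$ and $U_N^*\to U^*$ strongly. The exponential series gives $|U_N(m,n)|\leqslant C_Ve^{-|m-n|}$, so $P_+U_NP_-\to P_+UP_-$ in Hilbert--Schmidt norm. Thus $e^{-\mathcal I(U_N)}$ converges to the determinant of $P_-e^{iV}P_-e^{-iV}P_-$ on the range of $P_-$. The Szeg\H o--Widom identity \cite{Wid} states that, for a trigonometric polynomial $g$,
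\[
\det(P_-e^{-g}P_-e^{g}P_-)=\exp\sum_{k\geqslant1}k\hat g(k)\hat g(-k).
\]
With $g=-iV$ we get $\mathcal I(U_N)\to\kappa(V)$. Fatou's lemma finishes the proof.
\end{proof}

The velocity is $J=-V'/2\pi\in L^1(\tau)$. We have $UJ=DW'/2\pi i$, which is the commutator $[X,U]$. Put $Q_t=t^{-1}\sum_{j=0}^{t-1}U^{-j}JU^j$.

\begin{lemma}\label{velocity}
For each $V\in\mathcal V$, $\|Q_t\|_\tau\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Conjugation by $U$ is isometric for $\|\cdot\|_\tau$ and for the Hilbert norm $\tau(B^*B)^{1/2}$. By the mean ergodic theorem and density, $Q_t$ converges in $L^1(\tau)$ to a self-adjoint $Q$. We have $\tau(Q)=\tau(J)=0$. Suppose $Q\neq0$. Then for some $v>0$ the projection $\mathsf P=1_{[2v,\infty)}(Q)\in\mathcal A$ has $\tau(\mathsf P)>0$.

\textbf{Step 1: states in the range of $\mathsf P$ move to the right.} In $L^1(\tau)$ we have $\frac d{d\xi}\beta_\xi(U)=i\beta_\xi(UJ)$. By the Leibniz rule, $M_t(\xi)=U^{-t}\beta_{\xi/t}(U^t)$ satisfies $M_t'=iM_t\,\beta_{\xi/t}(Q_t)$. Differentiating $M_t(\xi)e^{-i\xi Q}$ gives
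\[
\|M_t(\xi)-e^{i\xi Q}\|_\tau\leqslant|\xi|\sup_{|\xi'|\leqslant|\xi|}\|\beta_{\xi'/t}(Q_t)-Q\|_\tau\longrightarrow0 .
\]
Let $m_t$ be the measure with mass $\E|(U^t\mathsf P)(n,0)|^2$ at each point $n/t$. Its characteristic function is
\[
\tau\big(\mathsf PU^{-t}\beta_{\xi/t}(U^t\mathsf P)\big)=\tau\big(\mathsf PM_t(\xi)\beta_{\xi/t}(\mathsf P)\big)\longrightarrow\tau(\mathsf Pe^{i\xi Q}).
\]
By L\'evy's theorem, $m_t$ converges weakly to a measure on $[2v,\infty)$. In particular $m_t((-\infty,v])\to0$.

\textbf{Step 2: too many states are transmitted.} Let $I=(-vt,0]$. By covariance,
\begin{gather*}
\E\|\mathsf PP_I\|_2^2=|I|\tau(\mathsf P),\qquad
\E\|P_+\mathsf PP_I\|_2^2=\sum_{n\in I}\E\|P_{>-n}\mathsf P\delta_0\|^2=o(t),\\
\E\|P_-U^t\mathsf PP_I\|_2^2\leqslant|I|\,m_t((-\infty,v])=o(t).
\end{gather*}
Hence the contraction $B=P_-\mathsf PP_I$ satisfies
\[
\E\|B\|_2^2=vt\,\tau(\mathsf P)+o(t),\qquad\E\|P_-U^tB\|_2^2=o(t).
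\]
On the range of $P_-$, put $\Sigma=P_-U^{-t}P_-U^tP_-$. Then $0\leqslant\Sigma\leqslant1$ and $\mathcal I(U^t)=\tr(-\log\Sigma)$. For any $k>0$ we have $-\log s\geqslant k-e^ks$. Therefore
\[
\mathcal I(U^t)\geqslant\tr B^*(-\log\Sigma)B\geqslant k\|B\|_2^2-e^k\|P_-U^tB\|_2^2 .
\]
By Lemma \ref{fermi} and the invariance \eqref{affine}, $\E\,\mathcal I(U^t)\leqslant t\kappa(V)$. Divide by $t$ and let $t\to\infty$. We obtain $\kappa(V)\geqslant kv\,\tau(\mathsf P)$ for every $k$, which is impossible.
\end{proof}

\begin{lemma}\label{cut}
Let $\varepsilon>0$. For all large $L$ and all $V\in\mathcal V$, there is an operator $\Pi=\Pi_\phi$, unchanged by rotations of $\phi$, such that
\[
\Pi-P_{\leqslant0}=P_{(0,3L]}\Pi P_{(0,3L]},\qquad\E^*\|[\Pi,U]\|_1\leqslant3\varepsilon .
\]
\end{lemma}

\begin{proof}
Telescoping gives $UJ-[S,U]=UQ_t$ for
\[
S=-\frac1t\sum_{0\leqslant i<j<t}U^{-i}JU^i .
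\]
Take $t$ large, and replace $J,W,W^{-1}$ in this expression for $S$ by close trigonometric polynomials. By Lemma \ref{velocity}, we obtain a covariant $S$ with
\begin{equation}\label{cob}
\|UJ-[S,U]\|_\tau<\varepsilon .
\end{equation}
This $S$ has finite band width, is continuous in $\phi$ entrywise, and is unchanged by rotations. For fixed $S$, condition \eqref{cob} is open in $V$. So finitely many $S$ serve the compact set $\mathcal V$. Let $M\geqslant1$ bound their norms and band widths.

For $L>M$ put $I=(L,2L]$ and
\[
\Pi=\chi+\frac1LP_IS,\qquad\chi=\frac1L\sum_{n\in I}P_{\leqslant n}.
\]
This has the required form. Let $U_R=DW_R$, with $W_R$ from Lemma \ref{hankel}, and let $B=[X,U_R]-[S,U_R]$. That lemma gives
\[
\|[\Pi,U-U_R]\|_1\leqslant CMR^{-\sigma},\qquad\|B\|_\tau\leqslant\varepsilon+CMR^{-\sigma}.
\]
Fix $R$ with $CMR^{-\sigma}\leqslant\varepsilon/2$.

The diagonal operator $\chi$ has slope $-1/L$ on $I$ and is constant on each side of $I$. Hence $[\Pi,U_R]+L^{-1}P_IB$ has nonzero rows only within distance $R+1$ of the endpoints of $I$. Its norm is $O(1/L)$, and so its trace norm is also $O(1/L)$.

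Let $I^+$ be $I$ enlarged by $R+M$ on each side. Then $P_IB=P_IBP_{I^+}$, and the polar decomposition gives
\[
\|P_IB\|_1\leqslant\big\|P_I|B^*|^{1/2}\big\|_2\,\big\||B|^{1/2}P_{I^+}\big\|_2\leqslant\sum_{n\in I^+}F(\vartheta^n\phi),
\]
where $F=\frac12(|B|+|B^*|)(0,0)$. Polynomial approximation of the square root shows that $F$ is jointly continuous in $\phi$ and in the coefficients of $W_R$. So these functions lie in a compact subset of $C(\T^\Z,\R)$. Since $\E F=\|B\|_\tau$, Lemma \ref{phases}(a) gives $\E^*\|[\Pi,U]\|_1\leqslant2\varepsilon+o(1)$, uniformly on $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qual}]
Consider $Y=\|B_2G_\Lambda B_1\|_2$ with gap $(0,3L]$. Put $T=P_\Lambda UP_\Lambda$, $\mathcal R=(1-rT)^{-1}$ and $B_1'=P_\Lambda DB_1$. Since $\Pi B_1'=B_1'$ and $B_2\Pi=0$,
\[
B_2G_\Lambda B_1=B_2[\mathcal R,\Pi]B_1'=rB_2\mathcal R\,[T,\Pi]\,\mathcal RB_1' .
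\]
As $\Pi$ commutes with $P_\Lambda$, we have $\|[T,\Pi]\|_1\leqslant\|[U,\Pi]\|_1$. Rotations multiply $[T,\Pi]$ and $B_1'$ by unimodular scalars. Factor $[T,\Pi]$, and apply Cauchy--Schwarz and Lemma \ref{weak} to the average over rotations. This gives
\[
\E^*Y^{1/4}\leqslant C\,\E^*\|[U,\Pi]\|_1^{1/4}\leqslant C\varepsilon^{1/4}.\qedhere
\]
\end{proof}

\section{Transmission bound: multi-scale method}\label{multi}

\begin{theorem}\label{power}
Let $c_0=\sigma/(30(b+7))$. Then $\E Y^{1/6}\leqslant CL^{-c_0}$ for all $L\geqslant1$ and $Y\in\mathcal Y_L$.
\end{theorem}

Let $\Gamma_m=P_{>m}WP_{\leqslant m}$. Split $\Lambda$ into $\Lambda^-=\Lambda\cap(-\infty,m]$ and $\Lambda^+=\Lambda\cap(m,\infty)$. Block multiplication gives the resolvent identities
\begin{equation}\label{res}
P_{>m}G_\Lambda P_{\leqslant m}=rG_{\Lambda^+}\Gamma_mG_\Lambda P_{\leqslant m}=rP_{>m}G_\Lambda\Gamma_mG_{\Lambda^-}.
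\end{equation}
For an integer $\ell\geqslant1$, write $W=W_\ell+(W-W_\ell)$. Lemma \ref{hankel} and factoring give
\begin{equation}\label{split}
\Gamma_m=C\big(B_m^+B_m^-+\ell^{-\sigma}\tilde B_m^+\tilde B_m^-\big),\qquad B_m^+=P_{(m,m+\ell]}B_m^+,\quad B_m^-=B_m^-P_{(m-\ell,m]} .
\end{equation}
The four factors are nonrandom and have Hilbert--Schmidt norm at most one. We choose them for different $m$ to be translates of each other.

\begin{lemma}\label{typical}
For all large $\ell$ and all $Y\in\mathcal Y_\ell$, we have $\PP^*(Y>\ell^{-\sigma/5})\leqslant1/4$.
\end{lemma}

\begin{proof}
Put $\Theta(L,\delta)=\sup_{Y\in\mathcal Y_L}\E^*\log(1+Y/\delta)$. Let $Y\in\mathcal Y_{4L}$. Apply the first identity in \eqref{res} at the midpoint of the gap, and use \eqref{split} with $L$ in place of $\ell$. This gives
\[
Y\leqslant C(Y_1Y_2+L^{-\sigma}Z_1Z_2),\qquad Y_1,Y_2\in\mathcal Y_L,\quad Z_1,Z_2\in\mathcal Z .
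\]
If $\delta_1\delta_2\geqslant L^{-\sigma}$, it follows that
\[
1+\frac Y{\delta_1\delta_2}\leqslant C\Big(1+\frac{Y_1}{\delta_1}\Big)\Big(1+\frac{Y_2}{\delta_2}\Big)(1+Z_1)(1+Z_2).
\]
By \eqref{apriori} there is a constant $C_0$ such that
\begin{equation}\label{sub}
\Theta(4L,\delta_1\delta_2)\leqslant\Theta(L,\delta_1)+\Theta(L,\delta_2)+C_0\qquad\text{if }\delta_1\delta_2\geqslant L^{-\sigma}.
\end{equation}

Fix $\varepsilon=e^{-8(1+C_0)}$. Since $\log(1+u)\leqslant4u^{1/4}$, Theorem \ref{qual} gives $\Theta(L,\varepsilon)\leqslant1$ for all large $L$. Let $L=[\sqrt\ell\,]$, and let $k$ be the largest integer with $\varepsilon^k\geqslant L^{-\sigma}$. Induction with \eqref{sub} yields
\[
\Theta(4^{j-1}L,\varepsilon^j)\leqslant j(1+C_0),\qquad1\leqslant j\leqslant k .
\]
Since $4^k\leqslant\varepsilon^{-k}\leqslant L$, we get $\Theta(\ell,\varepsilon^k)\leqslant k(1+C_0)$. By Markov's inequality, for $Y\in\mathcal Y_\ell$,
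\[
\PP^*(Y>\varepsilon^{k/2})\leqslant\frac{k(1+C_0)}{\frac k2\log(1/\varepsilon)}=\frac14 .
\]
Finally, $\varepsilon^{k/2}\leqslant\varepsilon^{-1/2}L^{-\sigma/2}\leqslant\ell^{-\sigma/5}$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
By \eqref{apriori} and monotonicity, it suffices to treat $Y=\|B_2G_\Lambda B_1\|_2$ with gap $(0,2L]$ and $L$ large. Let $\ell=[L^{1/(b+7)}]$. With the factors from \eqref{split}, put
\[
Y_m=\|B^-_{m+3\ell}\,G_{(m,m+3\ell]}\,B_m^+\|_2=Y_0\circ\vartheta^m\in\mathcal Y_\ell .
\]
Let $1\leqslant m\leqslant L$. Apply the first identity in \eqref{res} at $m$. Then apply the second identity at $m+3\ell$ to the factor $B_2G_{\Lambda^+}B_m^+$. We obtain
\[
Y\leqslant CZ_1(Z_2Y_m+\ell^{-\sigma}Z_3Z_4)+C\ell^{-\sigma}Z_5Z_6,
\]
with $Z_j\in\mathcal Z$ depending on $m$. By \eqref{apriori} and H\"older's inequality, there are $\Xi_m\geqslant0$ with $\E\,\Xi_m\leqslant C$ such that
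\begin{equation}\label{onegood}
Y_m\leqslant2\ell^{-\sigma/5}\quad\Longrightarrow\quad Y^{1/6}\leqslant\ell^{-\sigma/30}\,\Xi_m .
\end{equation}

We show that this applies to many $m$. Let
\[
\mathcal G=\{\phi:\ Y_0\leqslant\ell^{-\sigma/5},\ \|G_{(0,3\ell]}\|\leqslant\ell^2\}.
\]
By \eqref{apriori}, $\E^*\|G_{(0,3\ell]}\|^{1/2}\leqslant C\ell^{1/2}$. Together with Lemma \ref{typical}, this gives $\PP^*(\mathcal G^c)\leqslant1/2$. Put $F=\min\{1,\ell^6\dist(\phi,\mathcal G)\}$, where the distance is the maximum over the coordinates $1,\dots,3\ell$. Then $\E^*F\leqslant1/2$.

If $F(\phi)<1$, a Neumann series shows that $G_{(0,3\ell]}$ is within $C\ell^{-2}$ of its value at a point of $\mathcal G$. Hence $Y_0\leqslant2\ell^{-\sigma/5}$. By Lemma \ref{phases}(b), outside an event of probability $C/\ell$ we have $F_L\leqslant3/4$. In that case \eqref{onegood} applies to at least $L/4$ values of $m$, and
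\[
Y^{1/6}\leqslant\frac4L\,\ell^{-\sigma/30}\sum_{m=1}^L\Xi_m .
\]
On the exceptional event we use \eqref{apriori} and H\"older's inequality. Altogether,
\[
\E Y^{1/6}\leqslant C\ell^{-\sigma/30}+C\ell^{-2/3}\leqslant CL^{-c_0}.\qedhere
\]
\end{proof}

Transposing $G$ replaces $V(\theta)$ by $V(-\theta)\in\mathcal V$. So the theorem holds in both directions. If $I,I'$ are finite intervals with at least $L$ sites between them, then
\begin{equation}\label{green}
\E\|P_IGP_{I'}\|_2^{1/6}\leqslant C(|I||I'|)^{1/12}L^{-c_0}.
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{rotor}}\label{proofs}

\subsection{Spectral overlap and quantum dynamics}

We first prove a criterion which uses only stationarity. Let $T$ be a covariant family of self-adjoint or unitary operators. For finite $I\subseteq\Z$ put $\nu_I(\cdot)=\tr P_I1_{(\cdot)}(T)$, and write $\nu_n=\nu_{\{n\}}$. We denote by $\nu\wedge\nu'$ the largest measure below both $\nu$ and $\nu'$, and by $|\nu\wedge\nu'|$ its mass. Throughout this section,
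\begin{equation}\label{II}
I=[-N,N],\qquad I'=[7N,17N]\ \text{ or }\ I'=[-17N,-7N].
\end{equation}

\begin{theorem}\label{criterion}
Suppose that $\E|\nu_I\wedge\nu_{I'}|\leqslant CN^{1-c}$ for all $N$ and both choices of $I'$, where $0<c\leqslant1$. Then for $0<p<c^2/8$,
\begin{equation}\label{DL}
\E\sup_{|F|\leqslant1}\sum_n|n|^p|F(T)(n,0)|^2<\infty,
\end{equation}
where $F$ runs over Borel functions. Almost surely $T$ has pure point spectrum, and all its eigenfunctions satisfy $\sum_n|n|^p|u_n|^2<\infty$.
\end{theorem}

\begin{proof}
Let $\nu=\sum_n2^{-|n|}\nu_n$ and $k_z(n)=\frac{d\nu_n}{d\nu}(z)$. For $S\subseteq\Z$ put $k_z(S)=\sum_{n\in S}k_z(n)$. Ratios of these numbers do not depend on the reference measure, so they are covariant. Let $S_N=\{8N<|n|\leqslant16N\}$ and
\[
\varrho_{N,m}(z)=\min\Big\{1,\frac{k_z(m+S_N)}{k_z(m+[-2N,2N])}\Big\}.
\]
For $m\in I$ we have $m+[-2N,2N]\supseteq I$ and $m+S_N\subseteq I'\cup(-I')$. By stationarity,
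\begin{align*}
|I|\,\E\int\varrho_{N,0}\,d\nu_0&=\E\int\sum_{m\in I}\varrho_{N,m}(z)k_z(m)\,d\nu(z)\\
&\leqslant\E\int\min\{k_z(I),k_z(I'\cup(-I'))\}\,d\nu(z)\leqslant CN^{1-c}.
\end{align*}

From now on all scales are powers of two. For $M\geqslant8$, let $\mathcal E_M$ be the set of $z$ such that $k_z(0)>0$ and $\varrho_{N,0}(z)<N^{-c/2}$ for all $N\geqslant M/8$. Markov's inequality gives
\begin{equation}\label{EM}
\E\,\nu_0(\mathcal E_M^c)\leqslant CM^{-c/2}.
\end{equation}
For $z\in\mathcal E_M$ and $N\geqslant M/8$,
\[
k_z([-16N,16N])\leqslant(1+N^{-c/2})\,k_z([-8N,8N]).
\]
Multiplying these inequalities, we find $k_z(\{|n|>N\})\leqslant CN^{-c/2}k_z([-M,M])$ for all $N\geqslant M$. Integration over $\mathcal E_M$ gives
\begin{equation}\label{HS}
\|P_{\{|n|>N\}}1_{\mathcal E_M}(T)\|_2^2\leqslant CN^{-c/2}M,\qquad N\geqslant M .
\end{equation}
Choose $M$ comparable to $N^{c/4}$. By \eqref{EM} and \eqref{HS},
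\[
\E\sup_{|F|\leqslant1}\|P_{\{|n|>N\}}F(T)\delta_0\|^2\leqslant CN^{-c/4}+CN^{-c^2/8}.
\]
Summing over the scales proves \eqref{DL}.

By \eqref{HS}, the projection $1_{\mathcal E_M}(T)$ is Hilbert--Schmidt, so it has finite rank. By \eqref{EM}, $\nu_0$ is therefore almost surely carried by eigenvalues of finite multiplicity. By stationarity the same holds for every $\nu_m$. So the spectrum is pure point, and each eigenspace is spanned by finitely many vectors $1_{\{z\}}(T)\delta_m$. These have finite $p$th moment by \eqref{DL} and stationarity.
\end{proof}

\subsection{The overlap estimate}\label{overlap}

We now compare $\nu_I$ and $\nu_{I'}$ for $U$ at a resolution slightly finer than the level spacing $1/N$. Put
\[
c_1=\sigma c_0/8,\qquad\eta=N^{-1-c_1},\qquad r=1-\eta .
\]
Let $\mathcal P(w)=(1-r^2)|1-rw|^{-2}$ be the Poisson kernel, and define
\[
\rho_I=\tr P_I\mathcal P(U)=(1-r^2)\|P_IG\|_2^2 .
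\]

\begin{lemma}\label{over}
For large $N$, $\E\min\{\rho_I,\rho_{I'}\}\leqslant CN^{1-c_1}\log N$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be $I$ and $I'$ enlarged by $2N$ on each side.

\textbf{Step 1: reduction to finite volume.} Put
\[
\tilde V=P_\Lambda VP_\Lambda+P_{\Lambda^c}VP_{\Lambda^c},\qquad\tilde U=De^{-i\tilde V},\qquad\tilde\rho_I=\tr P_I\mathcal P(\tilde U).
\]
We claim that
\begin{equation}\label{compare}
\E|\rho_I-\tilde\rho_I|\leqslant CN^{1-c_1}.
\end{equation}
We have $V-\tilde V=(2P_\Lambda-1)[P_\Lambda,V]$ and
\[
\Gamma:=e^{-iV}-e^{-i\tilde V}=-i\int_0^1e^{-isV}(V-\tilde V)e^{-i(1-s)\tilde V}\,ds .
\]
Let $R=[N^{c_0/4}]$. Let $P'$ and $P$ project onto the sites within distance $R$ and $2R$, respectively, of the endpoints of $\Lambda$. By Lemma \ref{hankel} and \eqref{comp},
\[
\|V-\tilde V\|_1\leqslant C,\qquad\|(1-P')(V-\tilde V)\|_1+\|(1-P)e^{-isV}P'\|\leqslant CR^{-\sigma}.
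\]
Hence $\|\Gamma\|_1\leqslant C$ and $\|(1-P)\Gamma\|_1\leqslant CR^{-\sigma}$.

Let $\mathcal R=(1-rU)^{-1}$ and $\tilde{\mathcal R}=(1-r\tilde U)^{-1}$. Then $\rho_I-\tilde\rho_I=2\operatorname{Re}\tr P_I(\mathcal R-\tilde{\mathcal R})$, and
\[
\mathcal R-\tilde{\mathcal R}=K_1+K_2,\qquad K_1=rGP\Gamma\tilde{\mathcal R},\quad K_2=rG(1-P)\Gamma\tilde{\mathcal R}.
\]
For nonrandom $B$, Parseval's identity in the rotation variable gives
\[
\E\|GB\|_2^2=\E\|B\tilde{\mathcal R}\|_2^2=\frac{\|B\|_2^2}{1-r^2}\leqslant\frac{\|B\|_2^2}\eta .
\]
Factoring $(1-P)\Gamma$, we obtain $\E\|K_2\|_1\leqslant CR^{-\sigma}/\eta$.

The operator $K_1$ has rank at most $CR$, and $\|K_1+K_2\|\leqslant2/\eta$. Projecting onto its range shows that
\begin{equation}\label{rank}
\|K_1\|_1\leqslant CR/\eta+\|K_2\|_1 .
\end{equation}
By \eqref{green}, the event $\|P_IGP\|_2>(NR)^{1/2}N^{-3c_0}$ has probability at most $CN^{-c_0/2}$. On this event we use \eqref{rank}. Off it we use $|\tr P_IK_1|\leqslant\|P_IGP\|_2\|\Gamma\tilde{\mathcal R}\|_2$. Thus
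\[
\E|\rho_I-\tilde\rho_I|\leqslant C\eta^{-1}\big(R^{-\sigma}+RN^{-c_0/2}\big)+C(NR/\eta)^{1/2}N^{-3c_0}\leqslant CN^{1-c_1}.
\]
This proves \eqref{compare}. The same argument applies to $I'$ and $\Lambda'$.

\textbf{Step 2: separation of eigenvalues.} Let $w_j$ be the eigenvalues of $D\exp(-iP_\Lambda VP_\Lambda)$ on $\ell^2(\Lambda)$, and let $w_k'$ be those for $\Lambda'$. Then $\tilde\rho_I\leqslant\sum_j\mathcal P(w_j)$, and similarly for $I'$. Hence
\[
\min\{\tilde\rho_I,\tilde\rho_{I'}\}\leqslant\sum_{j,k}\min\{\mathcal P(w_j),\mathcal P(w_k')\}.
\]
Fix $\phi$ and apply \eqref{affine} with $(s,y)$ uniform on $[0,1]^2$. By Rellich's theorem \cite[Chapter II]{Kato}, the eigenvalues become $e(-s-u_j(y))$ and $e(-s-v_k(y))$, with $u_j,v_k$ real analytic. The derivative $u_j'$ is the mean of $X$ in a normalized eigenvector, so it lies in the convex hull of $\Lambda$. Likewise $v_k'$ lies in the convex hull of $\Lambda'$. Therefore $2N\leqslant|u_j'-v_k'|\leqslant22N$.

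It follows that $u_j-v_k$ modulo $1$ has density at most $C$. So the pair $(s+u_j,s+v_k)$ has density at most $C$ on $\T^2$. Since $\mathcal P(e(u))\leqslant C\eta/(\eta^2+\|u\|_\T^2)$, each term of the double sum has mean at most
\[
C\int_{[-1/2,1/2]^2}\frac{\eta\,du\,dv}{\eta^2+u^2+v^2}\leqslant C\eta\log N .
\]
There are at most $CN^2$ terms. Together with \eqref{compare}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{rotor}}

Take $K_0=\|V\|_\sigma$. The Poisson integral of $\nu_I\wedge\nu_{I'}$ lies below those of $\nu_I$ and $\nu_{I'}$, and its mean over the circle of radius $r$ is $|\nu_I\wedge\nu_{I'}|$. By rotation invariance,
\[
\E|\nu_I\wedge\nu_{I'}|\leqslant\E\min\{\rho_I,\rho_{I'}\}.
\]
By Lemma \ref{over}, Theorem \ref{criterion} applies with $c=c_1/7$. The moment bound for finitely supported $\psi$ follows from \eqref{DL} by stationarity and the triangle inequality. The example is covered by Lemma \ref{examples}.\qed

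\subsection{Proof of Theorem \ref{main}}

After dividing by $\lambda$, we may assume $\lambda=1$. We use the Cayley transform of \cite{FGP}. For $\operatorname{Im}z\geqslant0$ put
\[
W_z=-\frac{a-z+i}{a-z-i}.
\]
For real $E$ we have $W_E=e^{-iV_E}$ with $V_E=2\arctan(a-E)$. By \eqref{comp}, we can choose $K_0$ so that $V_E\in\mathcal V$ for \emph{all} $E\in\R$. Let $G^E=(D^{-1}-rW_E)^{-1}$ and $\rho_I^E$ be the corresponding objects of Section \ref{overlap}.

Let $M\geqslant1+\|a\|_{L^\infty}$, $|E|\leqslant2M$ and $z=E+i\eta$. We have
\[
1-|W_z|^2=\frac{4\eta}{|a-z-i|^2},\qquad\|W_z-rW_E\|\leqslant3\eta .
\]
Hence $\|(D^{-1}-W_z)^{-1}\|\leqslant CM^2/\eta$. The potential equals $i(D-1)(D+1)^{-1}$, so $(H-z)(1+D)=(a-z-i)(1-W_zD)$. Therefore
\begin{align*}
(H-z)^{-1}&=(1+D^{-1})(D^{-1}-W_z)^{-1}(a-z-i)^{-1}\\
&=(1+D^{-1})\,G^E\big[1+(W_z-rW_E)(D^{-1}-W_z)^{-1}\big](a-z-i)^{-1}.
\end{align*}
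From now on, $\nu_I$ refers to $H$. The last formula gives
\[
\int\frac{\eta\,d\nu_I(E')}{(E'-E)^2+\eta^2}=\eta\|P_I(H-z)^{-1}\|_2^2\leqslant CM^4\rho_I^E,
\]
and likewise for $I'$. Integrate the minimum of the two bounds over $|E|\leqslant2M$. Lemma \ref{over} yields
\[
\E\,(\nu_I\wedge\nu_{I'})([-M,M])\leqslant CM^5N^{1-c_1}\log N .
\]
Since $\tan\pi\phi_0$ has the Cauchy law,
\[
\E\,\nu_I(\R\setminus[-M,M])\leqslant|I|\,\E\min\{1,M^{-2}\|H\delta_0\|^2\}\leqslant CN/M .
\]
With $M=N^{c_1/7}$ we obtain $\E|\nu_I\wedge\nu_{I'}|\leqslant CN^{1-c_1/7}$. Theorem \ref{criterion} again applies with $c=c_1/7$, which depends only on $\sigma$ and $b$.\qed

\section{Proof of Theorem \ref{critical}}\label{crit}

Let $T$ be $H$ or $U$. For $L\geqslant1$ let $S=(1+iX/L)^{-1}$, with diagonal entries $s_n$. In the case of $U$ put $S'=(1+i(X+K)/L)^{-1}$, and in the case of $H$ put $S'=S$. Denote the diagonal entries of $S'$ by $s_n'$. Both sequences are in $\ell^2(\Z)$.

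\textbf{Step 1: a rank-one identity.} The operator $S$ preserves the domain of $H$. Since $s_n-s_m=\frac iL(m-n)s_ms_n$,
\[
(L[H,S]-S^2)(m,n)=-s_ms_n .
\]
For the sawtooth kick, $(m-n+K)W(m,n)=(1-e(-K))/2\pi i$ for all $m,n$. Hence the operator $L[U,S]+iKSS'U=L(US-S'U)$ has entries
\[
\frac{1-e(-K)}{2\pi}\,e(-\phi_m)\,s_m's_n .
\]
Both operators have rank at most one.

Let $\psi_1,\psi_2$ be orthonormal eigenvectors of $T$, with eigenvalues $z_1,z_2$. Put $\gamma_k=-1$ for $H$ and $\gamma_k=iKz_k$ for $U$. Then the $2\times2$ matrix
\begin{equation}\label{singular}
\mathcal M_{jk}=L(z_j-z_k)\langle\psi_j,S\psi_k\rangle+\gamma_k\langle\psi_j,SS'\psi_k\rangle
\end{equation}
is singular. If $z_1=z_2$, it tends to ${\rm diag}(\gamma_1,\gamma_2)$ as $L\to\infty$, a contradiction. So all eigenvalues are simple.

\textbf{Step 2: two close eigenvalues.} Suppose that eigenvalues exist with positive probability. By stationarity there are $M\geqslant1$ and $\delta>0$ such that, with probability at least $2\delta$, there is a normalized eigenvector $\psi$ with $|\psi(0)|^2\geqslant1/M$ whose eigenvalue has modulus at most $M$. Given $\varepsilon>0$, choose $R$ so that, with probability at least $\delta$, some such $\psi$ also satisfies $\|P_{\{|n|>R\}}\psi\|\leqslant\varepsilon$.

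By stationarity, for each $L$ there is a sample in which the translate of this event occurs at $\delta L$ or more of the sites $1,\dots,L$. A single eigenvector can serve at most $M$ sites. So we obtain at least $\delta L/M$ distinct eigenvalues, lying in $[-M,M]$ or on the unit circle. For large $L$, two of them satisfy $L|z_1-z_2|\leqslant C_1$, where $C_1$ depends only on $M$ and $\delta$.

Let $n_1,n_2\in[1,L]$ be the corresponding sites. The entries of $S$ and $S'$ are $L^{-1}$-Lipschitz and bounded by one. Thus, for large $L$,
\[
\|(S-s_{n_j})\psi_j\|\leqslant3\varepsilon,\qquad\|(S'-s'_{n_j})\psi_j\|\leqslant3\varepsilon,\qquad|s_{n_j}|,|s'_{n_j}|\geqslant\tfrac12 .
\]
Consequently $\mathcal M={\rm diag}(\gamma_js_{n_j}s'_{n_j})+O(\varepsilon)$, with a constant depending only on $C_1$ and $K$. For small $\varepsilon$ this matrix is invertible. This contradicts Step 1.\qed

\appendix

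\section{Proof of Lemma \ref{examples}}\label{app}

In case (i), take $0<\sigma<\min\{1,\alpha-3/2\}$. Then $a'\in L^2$, and Parseval's identity gives
\[
\|a'(\cdot+h)-a'\|_{L^2}^2\leqslant C|h|^{2\sigma}\sum_{k\neq0}|k|^{2+2\sigma-2\alpha}\leqslant C|h|^{2\sigma}.
\]

In case (ii) we may assume $\alpha<2$, and we put $\sigma=\alpha-1$. Use a smooth dyadic partition of the frequencies to write the distribution $a'$ as $\sum_{j\geqslant0}g_j$. The Fourier coefficients of $g_j$ are supported in $|k|\leqslant2^{j+1}$ and are $O(2^{-j\sigma})$. Their first differences are $O(2^{-j(1+\sigma)})$. Hence
\[
\|g_j\|_{L^2}\leqslant C2^{j(1/2-\sigma)},\qquad\|(1-e(\theta))g_j\|_{L^2}\leqslant C2^{-j(1/2+\sigma)}.
\]
Apply Cauchy--Schwarz on $\|\theta\|_\T\leqslant2^{-j}$ and on its complement. This gives $\|g_j\|_{L^1}\leqslant C2^{-j\sigma}$, so $a'\in L^1$. By Bernstein's inequality,
\[
\|a'(\cdot+h)-a'\|_{L^1}\leqslant C\sum_{j\geqslant0}\min\{1,2^j|h|\}\,2^{-j\sigma}\leqslant C|h|^\sigma .
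\]

Finally, $g=|\sin\pi\theta|^\sigma$ satisfies $|g'|\leqslant C\|\theta\|_\T^{\sigma-1}$ and $|g''|\leqslant C\|\theta\|_\T^{\sigma-2}$. Using the first bound on $\|\theta\|_\T\leqslant2|h|$ and the second elsewhere, we get $\|g'(\cdot+h)-g'\|_{L^1}\leqslant C|h|^\sigma$.\qed

\begin{thebibliography}{MFDQS}

\bibitem[AENSS]{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. Schenker and G. Stolz, \emph{Moment analysis for localization in random Schr\"odinger operators}, Invent. Math. 163 (2006).

\bibitem[AM]{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993).

\bibitem[ASFH]{ASFH} M. Aizenman, J. Schenker, R. Friedrich and D. Hundertmark, \emph{Finite-volume fractional-moment criteria for Anderson localization}, Comm. Math. Phys. 224 (2001).

\bibitem[BoGS]{BoGS} E. Bogomolny, O. Giraud and C. Schmit, \emph{Random matrix ensembles associated with Lax matrices}, Phys. Rev. Lett. 103 (2009).

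\bibitem[Bou]{Bou} J. Bourgain, \emph{Estimates on Green's functions, localization and the quantum kicked rotor model}, Ann. of Math. 156 (2002).

\bibitem[BGS]{BGS} J. Bourgain, M. Goldstein and W. Schlag, \emph{Anderson localization for Schr\"odinger operators on $\Z$ with potentials given by the skew-shift}, Comm. Math. Phys. 220 (2001).

\bibitem[CCIF]{CCIF} G. Casati, B. Chirikov, F. Izrailev and J. Ford, \emph{Stochastic behavior of a quantum pendulum under a periodic perturbation}, Lecture Notes in Physics 93, Springer, 1979.

\bibitem[CW]{CW} C. Cedzich and A. H. Werner, \emph{Anderson localization for electric quantum walks and skew-shift CMV matrices}, Comm. Math. Phys. 387 (2021).

\bibitem[FGP]{FGP} S. Fishman, D. Grempel and R. Prange, \emph{Chaos, quantum recurrences, and Anderson localization}, Phys. Rev. Lett. 49 (1982).

\bibitem[GW]{GW} A. M. Garc\'ia-Garc\'ia and J. Wang, \emph{Anderson transition in quantum chaos}, Phys. Rev. Lett. 94 (2005).

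\bibitem[HJ]{HJ} R. Han and S. Jitomirskaya, \emph{Quantum dynamical bounds for ergodic potentials with underlying dynamics of zero topological entropy}, Anal. PDE 12 (2019).

\bibitem[Her]{Her} M. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983).

\bibitem[JM]{JM} V. Jak\v si\'c and S. Molchanov, \emph{Localization for one dimensional long range random Hamiltonians}, Rev. Math. Phys. 11 (1999).

\bibitem[JP]{JP} S. Jitomirskaya and M. Powell, \emph{Logarithmic quantum dynamical bounds for arithmetically defined ergodic Schr\"odinger operators with smooth potentials}, in Analysis at Large, Springer, 2022.

\bibitem[Kat]{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[Lev]{Lev} L. Levitov, \emph{Delocalization of vibrational modes caused by electric dipole interaction}, Phys. Rev. Lett. 64 (1990).

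\bibitem[LPW]{LPW} W. Liu, M. Powell and X. Wang, \emph{Quantum dynamical bounds for long-range operators with skew-shift potentials}, arXiv preprint, November 2024.

\bibitem[MFDQS]{MFDQS} A. Mirlin, Y. Fyodorov, F.-M. Dittes, J. Quezada and T. Seligman, \emph{Transition from localized to extended eigenstates in the ensemble of power-law random banded matrices}, Phys. Rev. E 54 (1996).

\bibitem[Nel]{Nel} E. Nelson, \emph{Notes on non-commutative integration}, J. Funct. Anal. 15 (1974).

\bibitem[Pel]{Pel} V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem[SS]{SS} M. Shamis and S. Sodin, \emph{Upper bounds on quantum dynamics in arbitrary dimension}, J. Funct. Anal. 285 (2023).

\bibitem[SW]{SW} Y. Shi and L. Wen, \emph{All coupling Anderson localization in the quantum kicked rotor model}, arXiv:2611.18320.

\bibitem[SY]{SY} J. Shi and X. Yuan, \emph{Anderson localization for the quantum kicked rotor model}, arXiv:1909.13763.

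\bibitem[Voi]{Voi} D. Voiculescu, \emph{Some results on norm-ideal perturbations of Hilbert space operators}, J. Operator Theory 2 (1979).

\bibitem[Wid]{Wid} H. Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. 21 (1976).

\bibitem[YO]{YO} C. Yeung and Y. Oono, \emph{A conjecture on nonlocal random tight-binding models}, Europhys. Lett. 4 (1987).

\end{thebibliography}

\end{document}
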